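\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,hyperref}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\cc{\mathrm c}
\def\rS{\mathrm S}
\def\bL{\mathbf L}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cP{\mathcal P}
\def\eps{\varepsilon}
\def\Ric{\mathrm{Ric}}
\def\Exp{\mathrm{Exp}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark*}{Remark}

\title{A Short Proof of the Curvature-Dimension Theorem\\ for Autonomous Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assouline showed that three properties of an autonomous Lagrangian on a weighted manifold are equivalent: a lower bound on the weighted Ricci curvature, a Bochner inequality for the Hamilton-Jacobi equation, and displacement convexity of entropy in the $L^1$ sense. We give a short, self-contained proof. In place of the construction of a needle decomposition, we use one change of variables formula for the flow along transport rays, averaged against a weight whose integral on every ray is one. This formula yields both mass balance and the entropy estimate. One of the three original hypotheses on the Lagrangian is not needed.
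\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Lower Ricci curvature bounds can be detected by the convexity of entropy along optimal transport. This is known both for the squared distance cost \cite{Mc,CMS,Sturm,LV} and for the distance cost \cite{CGS}. Lee \cite{Lee} and Ohta \cite{Oh14} studied the corresponding question for Hamiltonian systems. Assouline \cite{A} then obtained a full characterization for the free-time cost of an autonomous Lagrangian, with no regularity assumed of the interpolation.

\medskip
The hard direction in \cite{A} rests on an adaptation of Klartag's needle decomposition \cite{Kl}, which builds on the solution of Monge's problem \cite{EG,CFM,FeMc}; see also \cite{BB,CM,Oh18}. The Kantorovich potential is replaced by $C^{1,1}$ functions using Whitney's extension theorem. The transport rays are sorted into countably many clusters, each cluster is parametrized over a hypersurface, and mass balance is proved by a variation of the potential. Subsequent works on magnetic and electromagnetic transport \cite{A2,AM1,AM2} rely on this construction, and we know of no other proof of the theorem. The purpose of this paper is to give a proof in which none of these steps occurs.

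\subsection{Main result}

We use the setting of \cite{A}. Let $M$ be a smooth $n$-manifold, let $\mu$ be a measure with a smooth positive density, and let $L:TM\to\RR$ be a Lagrangian. Its \emph{cost} is
$$\cc(x,y):=\inf_\gamma\int L(\dot\gamma)\,dt,$$
where $\gamma$ ranges over piecewise-$C^1$ curves from $x$ to $y$, of any duration. A curve attaining the infimum is a \emph{minimizing extremal}. We assume:
\begin{enumerate}[(I)]
\item $L$ is $C^1$ and fiberwise superlinear, locally uniformly on $M$. Off the zero section it is smooth, with positive definite fiberwise Hessian. Every closed curve, constant or not, has positive action.
\item Any two distinct points are joined by a minimizing extremal.
\end{enumerate}

Let $H$ be the Hamiltonian, $\cL:T^*M\to TM$ the Legendre transform, $\Phi_t$ the Euler-Lagrange flow, which may be incomplete, and $\pi:TM\to M$ the projection. Put
$$SM:=\cL(\{H=0\}),\qquad \nabla u:=\cL\,du,\qquad \bL u:=\mathrm{div}_\mu\nabla u.$$
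A \emph{local solution} is a $C^3$ function on an open set satisfying $H(du)=0$. The weighted Ricci curvature $\Ric_{\mu,N}$ is recalled in Section \ref{ricsec}.

\medskip
A \emph{transport plan} is the law $\Pi$ of a random pair $(v,\ell)\in SM\times[0,\infty)$, the initial velocity and the duration of a minimizing extremal, as described in \cite[Section 5.4]{A}. When $\ell=0$ only the point $\pi(v)$ is recorded. Write $\Exp_\lambda(v,\ell):=\pi(\Phi_{\lambda\ell}v)$. The measures $\mu_\lambda=(\Exp_\lambda)_*\Pi$, $0\le\lambda\le1$, form a \emph{displacement interpolation} if $(\Exp_\lambda,\Exp_{\lambda'})_*\Pi$ is a $\cc$-optimal coupling whenever $\lambda\le\lambda'$.

\medskip
Let $\cP_1(L)$ consist of the absolutely continuous probability measures which integrate $|\cc(o,\cdot)|+|\cc(\cdot,o)|$ for some, hence every, $o\in M$. The entropies and distortion coefficients are
$$\rS_N[f\mu|\mu]:=-\int f^{1-1/N}d\mu,\qquad \rS_\infty[f\mu|\mu]:=\int f\log f\,d\mu,$$
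$$\sigma_\lambda(\ell):=\frac{\sin\big(\lambda\ell\sqrt{K/(N-1)}\big)}{\sin\big(\ell\sqrt{K/(N-1)}\big)},\qquad \tau_\lambda(\ell):=\lambda^{1/N}\sigma_\lambda(\ell)^{1-1/N}.$$
As usual, $\sigma_\lambda=\lambda$ if $K\ell^2=0$, the sines become hyperbolic if $K<0$, and $\sigma_\lambda=\infty$ if $K\ell^2\ge(N-1)\pi^2$.

\begin{Theorem}[Assouline \text{\cite[Theorem 1]{A}}]\label{main}
Assume (I) and (II), and let $K\in\RR$ and $N\in[n,\infty]$, $N>1$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Ric_{\mu,N}\ge K$ on $SM$.
\item $\displaystyle(d\bL u)(\nabla u)+\frac{(\bL u)^2}{N-1}+K\le0$ for every local solution $u$.
\item Any two measures $\mu_0=f_0\mu$, $\mu_1=f_1\mu$ in $\cP_1(L)$ are joined by a displacement interpolation $\mu_\lambda=(\Exp_\lambda)_*\Pi$ such that, for all $\lambda\in[0,1]$,
$$\rS_N[\mu_\lambda|\mu]\le-\int\Big[\tau_{1-\lambda}(\ell)\,(f_0\circ\Exp_0)^{-1/N}+\tau_\lambda(\ell)\,(f_1\circ\Exp_1)^{-1/N}\Big]d\Pi$$
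if $N<\infty$, and, if $N=\infty$,
$$\rS_\infty[\mu_\lambda|\mu]\le(1-\lambda)\rS_\infty[\mu_0|\mu]+\lambda\rS_\infty[\mu_1|\mu]-\frac K2\lambda(1-\lambda)\int\ell^2\,d\Pi.$$
\end{enumerate}
\end{Theorem}

\begin{remark*}
Hypothesis (III) of \cite{A}, that minimizing extremals with endpoints in a compact set remain in a compact set, is not used. The condition $N>1$ excludes only $n=N=1$, where (ii) has no meaning. The last inequality in (iii) is asserted whenever the three terms on its right are defined in $[-\infty,\infty)$; we show that its left side is then defined too.
\end{remark*}

\subsection{On the proofs}

The transport rays of a Kantorovich potential are the orbits of a partially defined flow $\phi_t$ on a set $\cS\subseteq M$. For each fixed $t$, the ordinary area formula applies to $\phi_t$, with a Jacobian $J_x(t)$. We let \emph{every} point $x\in\cS$ label the ray through it, and we correct the overcounting by a weight $w$ whose integral on each ray is one. Integration in $t$ then gives
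$$\int_\cS h\,d\mu=\int_\cS\left(\int h(\phi_tx)\,J_x(t)\,dt\right)w(x)\,d\mu(x).$$
No cross-section or space of rays has to be constructed. The same change of variables, tested against an optimal coupling, gives mass balance. We then rearrange mass monotonically on each labelled ray. The entropy of the interpolant is bounded through a single integral inequality, \eqref{sub}, without computing its density.

\medskip
Several ingredients are borrowed. The weight is a cutoff function in the sense of Bruhat, familiar from proper group actions \cite[Chapter 7, \S2]{Bou}. The Taylor estimate in Lemma \ref{reg} is Fathi's \cite{Fat}, and is also used in \cite{A}. Jacobians are obtained from Alexandrov's theorem as in \cite{Mc,CMS}. Sliding endpoints along rays, and reading mass balance off a coupling, are devices of the metric theory \cite{BC,CM}. Monotone rearrangement on rays is classical \cite{CFM,FeMc}. From \cite{A} we take the splitting of the Hessian and the comparison with a smooth solution having the same second derivatives. The converse is the usual Brunn-Minkowski test on small sets, cf.\ \cite{Sturm,CGS,A2}. Our contribution is the averaging argument and the shortening it allows. No result of \cite{A} or \cite{Kl} is assumed.

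\medskip
Section \ref{presec} collects the preliminaries, and Section \ref{ricsec} proves (i)$\iff$(ii). Section \ref{domsec} contains the change of variables formula, which we use in Section \ref{otsec} to complete the proof.

\section{Lagrangians and Hamiltonians}\label{presec}

We use the following textbook facts \cite{CI,CS}. One has $p(v)\le L(v)+H(p)$, with equality exactly when $v=\cL p$. In that case $p=L_v$, $H_p=v$ and $H_x=-L_x$ in coordinates. The set $SM$ is compact over compact subsets of $M$, and it misses the zero section because $L>0$ there. Minimizing extremals are smooth \emph{zero-energy extremals}, that is, projections of orbits of $\Phi$ in $SM$. So are the integral curves of $\nabla u$ for a local solution $u$. The flow $\Phi$ is conjugate by $\cL$ to the Hamiltonian flow, which preserves $H$ and maps Lagrangian submanifolds to Lagrangian submanifolds.

\begin{lemma}\label{jet}
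In a chart, suppose that $H=0$ and $H_x+QH_p=0$ at $(x,p)$, where $Q$ is a symmetric matrix. Then some smooth local solution has $du(x)=p$ and $D^2u(x)=Q$.
\end{lemma}
\begin{proof}
On a hyperplane through $x$ transverse to $H_p\ne0$, prescribe the values $p(y-x)+\frac12Q(y-x,y-x)$. This Cauchy problem is noncharacteristic, so it has a smooth local solution with $du(x)=p$ \cite[Section 3.2]{Evans}. The symmetric form $D^2u(x)-Q$ vanishes on the hyperplane. Differentiating $H(du)=0$ shows that $H_p$ lies in its kernel, so it is zero.
\end{proof}

The cost satisfies the triangle inequality. By (I) and (II) it is finite, vanishes on the diagonal, and satisfies
\begin{equation}\label{super}
\cc(x,y)+\cc(y,x)>0\qquad\text{for }x\ne y.
\end{equation}
Unit-speed segments in a chart show that $\cc(x,y)\le C|x-y|$ locally. With the triangle inequality, this implies that $\cc$ is continuous.

\begin{lemma}\label{short}
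Given $\eps>0$ and a neighborhood $W$ of a point $o$, there is a neighborhood $U\ni o$ such that every minimizing extremal with endpoints in $U$ lies in $W$ and has duration less than $\eps$.
\end{lemma}
\begin{proof}
After decreasing $\eps$, zero-energy extremals starting near $o$ exist and stay in $W$ up to time $\eps$. If the lemma fails, there are therefore minimizing extremals $\gamma_k:[0,\ell_k]\to M$ with $\ell_k\ge\eps$, both endpoints tending to $o$, and $\dot\gamma_k(0)\to v\in SM$. Since $v\neq0$, we can choose $t\in(0,\eps)$ with $z:=\pi(\Phi_tv)\ne o$. Passing to the limit in
$$\cc(\gamma_k(0),\gamma_k(t))+\cc(\gamma_k(t),\gamma_k(\ell_k))=\cc(\gamma_k(0),\gamma_k(\ell_k))$$
gives $\cc(o,z)+\cc(z,o)=0$, contrary to \eqref{super}.
\end{proof}

\section{Ricci curvature of Lagrangians}\label{ricsec}

We work in a chart. Let $\Sigma=v^i\partial_{x^i}+Z^i\partial_{v^i}$ generate $\Phi$, and define matrices $g,\Gamma$, a vector $\Lambda$ and a function $\psi$, all depending on $(x,v)$, by
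$$g_{ij}:=L_{v^iv^j},\qquad \Gamma^j_i:=-\tfrac12\partial_{v^i}Z^j,\qquad \Lambda:=Z+\Gamma v,\qquad d\mu=e^{-\psi}\sqrt{\det g}\,dx.$$
With norms and inner products taken in $g$, put $\Lambda_\parallel:=\langle\Lambda,v\rangle/|v|^2$ and $\Lambda_\perp^2:=|\Lambda-\Lambda_\parallel v|^2/|v|^2$. In \cite[Section 3.1]{A}, the Ricci curvature is $(dv^i+\Gamma^i_jdx^j)([\Sigma,E_i])$, where $E_i=\partial_{x^i}-\Gamma_i^j\partial_{v^j}$. Since
$$[\Sigma,E_i]=\Gamma_i^j\partial_{x^j}-\big(\Sigma\Gamma_i^j+\partial_{x^i}Z^j+2\Gamma_i^k\Gamma_k^j\big)\partial_{v^j},$$
this amounts to
$$\Ric=-\partial_{x^i}Z^i-\Sigma(\Tr\Gamma)-\Tr(\Gamma^2).$$

\begin{definition}[Weighted Ricci curvature \cite{A}]
With $\theta:=\Sigma\psi-\Lambda_\parallel$, set
$$\Ric_{\mu,N}:=\Ric+\Sigma^2\psi+\Lambda_\parallel^2+2\Lambda_\perp^2-\frac{\theta^2}{N-n}.$$
The last fraction is $0$ if $N=\infty$ or $\theta=0$, and $+\infty$ if $N=n$ and $\theta\ne0$.
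\end{definition}

The next proposition proves (i)$\iff$(ii). It also shows that (ii) need only be checked for smooth solutions.

\begin{proposition}\label{bochner}
For $v\in SM$ with basepoint $x$,
$$\Ric_{\mu,N}(v)=\inf_u\left[-(d\bL u)(\nabla u)-\frac{(\bL u)^2}{N-1}\right](x),$$
where $u$ ranges over all local solutions, or over all smooth ones, with $\nabla u(x)=v$.
\end{proposition}
\begin{proof}
Let $T_{ki}:=L_{v^kx^i}$. The Euler-Lagrange equation is $gZ+Tv=L_x$. Differentiating it in $v$ gives
\begin{equation}\label{Gamma}
2g\Gamma=\Sigma g+T-T^{\top},\qquad\text{hence}\qquad\Tr\Gamma=\Sigma\log\sqrt{\det g}.
\end{equation}
For a function $u$ with $X:=\nabla u\neq 0$, evaluate all quantities at $v=X$, and put $Q:=D^2u$, $A:=DX$ and $B:=A+\Gamma$. Differentiating $L_v(x,X)=du$ gives $Q=T+gA$. Therefore
$$gB=Q+\tfrac12(\Sigma g-T-T^\top),\qquad H_x+QH_p=g(Av-Z)=g(Bv-\Lambda).$$
By these identities and Lemma \ref{jet}, the matrices $B$ arising at $x$ from local solutions, or from smooth ones, are exactly the $g$-self-adjoint matrices with $Bv=\Lambda$. In a $g$-orthonormal basis beginning with $v/|v|$, these are
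$$B=\begin{pmatrix}\Lambda_\parallel&b^\top\\ b&P\end{pmatrix},$$
where $b$ is a fixed vector with $|b|^2=\Lambda_\perp^2$, and $P$ is an arbitrary symmetric matrix of size $n-1$.

\medskip
For a local solution we have $AX=Z(x,X)$, so differentiation along $X$ corresponds to $\Sigma$. The coordinate divergence of this equation is
$$X(\Tr A)+\Tr(A^2)=\partial_{x^i}Z^i-2\Tr(\Gamma A),\qquad\text{that is,}\qquad X(\Tr B)+\Tr(B^2)+\Ric=0.$$
By \eqref{Gamma}, $\bL u=\Tr A+\Sigma(\log\sqrt{\det g}-\psi)=\Tr B-\Sigma\psi=\Tr P-\theta$. Thus the bracket in the proposition equals
$$\Ric+\Sigma^2\psi+\Lambda_\parallel^2+2\Lambda_\perp^2+\left[\Tr(P^2)-\frac{(\Tr P-\theta)^2}{N-1}\right].$$
The infimum over $P$ of the last bracket is $-\theta^2/(N-n)$. For $n<N<\infty$ this is the Cauchy-Schwarz inequality, with equality at $P=-\theta\,\mathrm{Id}/(N-n)$. If $N=\infty$ or $\theta=0$, the minimum is attained at $P=0$. If $N=n$ and $\theta\ne0$, scalar matrices $P$ make the bracket unbounded below.
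\end{proof}

\section{Dominated functions}\label{domsec}

Throughout this section $u:M\to\RR$ is \emph{dominated}, meaning that $u(y)-u(x)\le\cc(x,y)$ for all $x,y$. In particular $u$ is continuous. A curve $\gamma:[a,b]\to M$, $a<b$, is \emph{calibrated} if its action equals $u(\gamma(b))-u(\gamma(a))$. Calibrated curves are minimizing extremals, and their subarcs and concatenations are calibrated.

\begin{definition}[Strain set]
For $a<0<b$ let
$$\cS_{a,b}:=\{\gamma(0)\mid\gamma:[a,b]\to M\text{ is calibrated}\}.$$
The \emph{strain set} $\cS$ is the union of these sets.
\end{definition}

Each $\cS_{a,b}$ is the projection of a locally closed subset of $SM$, hence is Borel. Rational $a,b$ suffice to cover $\cS$.

\subsection{Strain set regularity}

By the derivative of a map \emph{relative to} a set we mean its first-order expansion along that set. It is unique at a Lebesgue density point $x$, since every direction is a limit of directions from $x$ to nearby points of the set.

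\begin{lemma}\label{reg}
If $\gamma:[a,b]\to M$ is calibrated and $a<0<b$, then $u$ is differentiable at $\gamma(0)$, with gradient $\dot\gamma(0)$. On $\cS_{a,b}$ the map $du$ is locally Lipschitz, and it has a symmetric relative derivative almost everywhere.
\end{lemma}
\begin{proof}
Choose a small coordinate ball $O$ and $0<\eps<\min\{-a,b\}$ so that zero-energy extremals with $\gamma(0)\in O$ stay in a compact part of the chart for $|t|\le\eps$. Let $\gamma$ be calibrated on $[a,b]$, with $x=\gamma(0)\in O$, and let $p:=L_v(\dot\gamma(0))$. Perturb $\gamma$ to $\gamma(t)+(1-|t|/\eps)h$. By the first variation formula, the action changes by $p\cdot h+O(|h|^2)$ on $[-\eps,0]$ and by $-p\cdot h+O(|h|^2)$ on $[0,\eps]$. The errors are uniform in $\gamma$, because for small $h$ all velocities lie in a compact set where $L$ is smooth. Since $u$ is dominated and $\gamma$ is calibrated, we obtain
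\begin{equation}\label{taylor}
|u(x+h)-u(x)-p\cdot h|\le C|h|^2\qquad\text{for }x\in O\cap\cS_{a,b},\ |h|\le h_0.
\end{equation}
This proves the first claim. Shrink $O$ to have diameter at most $h_0/2$. For $x,x'\in O\cap\cS_{a,b}$ and $|h|=|x'-x|$, apply \eqref{taylor} to the pairs of points $(x,x')$, $(x',x'+h)$ and $(x,x'+h)$. The result is $|(du(x)-du(x'))\cdot h|\le6C|h|^2$, which is the Lipschitz bound.

\medskip
Finally, for $y\in O$ let
$$\bar u(y):=\inf_{x\in O\cap\cS_{a,b}}\big[u(x)+du(x)(y-x)+C|y-x|^2\big].$$
Then $\bar u-C|y|^2$ is concave and $\bar u\ge u$. At $x\in O\cap\cS_{a,b}$, the function $\bar u$ is squeezed between $u$ and a paraboloid tangent to $u$, so $d\bar u(x)=du(x)$. Alexandrov's theorem \cite[Theorem 14.25]{Vil} states that the differential of a concave function has, almost everywhere, a symmetric derivative relative to its domain. The last claim follows.
\end{proof}

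For $x\in\cS$ define the \emph{transport ray} through $x$ by
$$I_x:=\bigcup\{(a,b)\mid x\in\cS_{a,b}\},\qquad \gamma_x(t)=\phi_t(x):=\pi(\Phi_t\nabla u(x)),\quad t\in I_x.$$
These objects are Borel in $(x,t)$. By Lemma \ref{reg}, $\gamma_x$ is calibrated on compact subintervals of $I_x$, and for $t\in I_x$ we have $I_{\phi_tx}=I_x-t$ and $\phi_s\phi_tx=\phi_{s+t}x$. For $a<t<b$, the maps $\phi_t:\cS_{a,b}\to\cS_{a-t,b-t}$ and $\phi_{-t}:\cS_{a-t,b-t}\to\cS_{a,b}$ are mutually inverse and locally Lipschitz.

\begin{lemma}\label{ends}
The endpoints of calibrated curves which do not lie in $\cS$ form a null set.
\end{lemma}
\begin{proof}
The sets $\cS^t:=\{x\in\cS\mid\inf I_x=-t\}$ are disjoint, so $\cS^t$ is null for all $t$ in some countable dense set $\mathcal T\subseteq(0,\infty)$. If $\gamma:[0,\ell]\to M$ is calibrated and $\gamma(0)\notin\cS$, then $\gamma(t)\in\cS^t$ for $0<t<\ell$. Hence $\gamma(0)$ lies in the image of $\cS^t$ under $\pi\circ\Phi_{-t}\circ\nabla u$ for some $t\in\mathcal T$. These images are null, because the map is locally Lipschitz on each $\cS_{a,b}$, where defined. Final points are treated in the same way.
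\end{proof}

\subsection{Change of variables}

\begin{proposition}\label{cov}
There is a Borel function $J_x(t)>0$, defined for $x\in\cS$ and $t\in I_x$ and smooth in $t$, such that for every Borel function $F\ge0$,
\begin{equation}\label{swap}
\int_\cS\int_{I_x}F(x,t)\,J_x(t)\,dt\,d\mu(x)=\int_\cS\int_{I_y}F(\phi_sy,-s)\,ds\,d\mu(y).
\end{equation}
If condition (ii) of Theorem \ref{main} holds, then for almost every $x$ the function $J=J_x$ satisfies
\begin{equation}\label{cd}
(\log J)''+\frac{((\log J)')^2}{N-1}+K\le0.
\end{equation}
\end{proposition}
\begin{proof}
Almost every $x\in\cS$ has the following property: for all rational $a,b$ with $x\in\cS_{a,b}$, it is a density point of $\cS_{a,b}$, at which $du$ has a symmetric relative derivative $Q$. The matrix $Q$ does not depend on $a,b$. It is Borel in $x$ off a null set, as it locally agrees almost everywhere with the derivative of a Lipschitz extension. On the exceptional null set put $J_x\equiv1$, and fix $x$ outside it.

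\medskip
Differentiating $H(du)=0$ relative to $\cS_{a,b}$ gives $H_x+QH_p=0$. Lemma \ref{jet} provides a smooth local solution $\tilde u$ with $d\tilde u(x)=du(x)$ and $D^2\tilde u(x)=Q$. For $t\in I_x$ let
$$G_t:=\pi\circ\Phi_t\circ\nabla\tilde u,$$
a smooth map near $x$, and let $J_x(t)$ be its absolute Jacobian at $x$ with respect to $\mu$. This is a continuous function of $(t,x,du(x),Q)$.

\medskip
Choose rational $a<t<b$ with $x\in\cS_{a,b}$. Then $dG_t(x)$ is the derivative of $\phi_t$ at $x$ relative to $\cS_{a,b}$. Since $\phi_{-t}$ is locally Lipschitz, $|y-x|\le C|\phi_ty-\phi_tx|$ for $y\in\cS_{a,b}$ near $x$. As $x$ is a density point, $dG_t(x)$ is injective. Thus $J_x$ is positive and smooth on all of $I_x$.

\medskip
For fixed $t$, the map $\phi_t$ is a bijection from $\{x\mid t\in I_x\}$ onto $\{y\mid-t\in I_y\}$, and its domain is a countable union of Borel sets on which it is Lipschitz. The area formula \cite[Section 3.3]{EvGa} gives
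$$\int_{\{x\,\mid\, t\in I_x\}}F(x,t)J_x(t)\,d\mu(x)=\int_{\{y\,\mid\,-t\in I_y\}}F(\phi_{-t}y,t)\,d\mu(y).$$
Integrating in $t$ proves \eqref{swap}.

\medskip
Now fix $x$ as above and $t\in I_x$. The Hamiltonian flow at time $t$ carries the graph of $d\tilde u$ near $x$ to a Lagrangian submanifold of $\{H=0\}$. Since $dG_t(x)$ is invertible, this submanifold is the graph of $du_t$ for a smooth local solution $u_t$ near $\gamma_x(t)$. For small $s$, the map $G_{t+s}$ is $G_t$ followed by the time-$s$ flow of $\nabla u_t$. Liouville's formula gives $(\log J_x)'(t+s)=\bL u_t(\gamma_x(t+s))$, so \eqref{cd} is condition (ii) for $u_t$.
\end{proof}

\begin{lemma}[Averaging over rays]\label{weight}
There is a Borel function $w:\cS\to(0,\infty)$ with $\int_{I_x}w(\phi_tx)\,dt=1$ for every $x\in\cS$. The measure $\nu:=w\mu$ on $\cS$ satisfies, for every Borel function $h\ge0$,
\begin{equation}\label{needle}
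\int_\cS h\,d\mu=\int_\cS\int_{I_x}h(\gamma_x(t))\,J_x(t)\,dt\,d\nu(x).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{short}, $M$ is covered by open sets $U_1,U_2,\dots$ in each of which any ray spends time at most $1$. Put $w_0:=\sum_k2^{-k}\chi_{U_k}$. The integral $\int_{I_x}w_0(\phi_tx)\,dt$ lies in $(0,1]$ and is constant along rays; divide $w_0$ by it to get $w$. Formula \eqref{needle} is \eqref{swap} with $F(x,t)=w(x)h(\phi_tx)$.
\end{proof}

\section{Optimal transport}\label{otsec}

\subsection{The Monge-Kantorovich problem}

Fix $\mu_0=f_0\mu$ and $\mu_1=f_1\mu$ in $\cP_1(L)$. The cost is continuous, and $|\cc(x,y)|\le\alpha(x)+\alpha(y)$ for the continuous function $\alpha=|\cc(o,\cdot)|+|\cc(\cdot,o)|$, which both measures integrate. Under these conditions, Kantorovich duality \cite[Theorem 5.10]{Vil} provides a coupling $\kappa$ of $\mu_0,\mu_1$ and a function $u\not\equiv\pm\infty$ of the form $\sup_y[\xi(y)-\cc(\cdot,y)]$, such that $u^\cc(y)-u(x)=\cc(x,y)$ holds $\kappa$-almost everywhere. Here $u^\cc(y):=\inf_x[u(x)+\cc(x,y)]$. By the triangle inequality, $u$ is finite and dominated, and $u^\cc=u$. Thus $\kappa$ is concentrated on the \emph{contact set}
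$$\{(x,y)\mid u(y)-u(x)=\cc(x,y)\}.$$
We apply Section \ref{domsec} to this function $u$.

\medskip
Any probability measure $\kappa_1$ on the contact set is an optimal coupling of its marginals. Indeed, let $\kappa_2$ have the same marginals, and write $\Delta:=u(y)-u(x)$. If $u$ is integrable, then $\int\cc\,d\kappa_1=\int\Delta\,d\kappa_1=\int\Delta\,d\kappa_2\le\int\cc\,d\kappa_2$. In general, apply the middle equality to $u$ truncated at $\pm k$, move the negative parts to the opposite sides, and let $k\to\infty$. Monotone convergence and $\Delta\le\cc$ give
$$\int\cc^+d\kappa_1+\int\cc^-d\kappa_2\le\int\cc^-d\kappa_1+\int\cc^+d\kappa_2.$$
This is the optimality inequality in a form which makes sense without any integrability, and it implies $\int\cc\,d\kappa_1\le\int\cc\,d\kappa_2$ whenever both sides are defined.

\subsection{Mass balance}

For $x\in\cS$ and $i=0,1$, let $m_{x,i}$ be the measure on $I_x$ with density $f_i(\gamma_x(t))J_x(t)$.

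\begin{lemma}\label{balance}
We have $f_0=f_1$ almost everywhere on $M\setminus\cS$. For almost every $x\in\cS$, the measures $m_{x,0}$ and $m_{x,1}$ have the same finite mass $m(x)$, and
$$m_{x,0}((r,\infty))\le m_{x,1}((r,\infty))\qquad\text{for all }r\in\RR.$$
\end{lemma}
\begin{proof}
By (II), distinct points $x,y$ forming a pair in the contact set are joined by a calibrated curve. The marginals of $\kappa$ are absolutely continuous, so Lemma \ref{ends} shows that for $\kappa$-almost every $(x,y)$,
\begin{equation}\label{forward}
x=y,\qquad\text{or}\qquad x\in\cS\ \text{ and }\ y=\phi_tx\ \text{ for some positive }t\in I_x.
\end{equation}
This gives the first claim. For a Borel set $A\subseteq\cS$ and $r\in[-\infty,\infty)$, formula \eqref{swap} with $F(x,t)=(\chi_Aw)(x)\,\chi_{\{t>r\}}\,f_i(\phi_tx)$ reads
$$\int_Am_{x,i}((r,\infty))\,d\nu(x)=\int_\cS\zeta\,d\mu_i,\qquad\text{where}\quad\zeta(y):=\int_{I_y\cap(-\infty,-r)}(\chi_Aw)(\phi_sy)\,ds.$$
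The function $\zeta$ takes values in $[0,1]$. It is nondecreasing along rays, and constant along them if $r=-\infty$. By \eqref{forward}, $\int_\cS\zeta\,d\mu_0\le\int_\cS\zeta\,d\mu_1$, with equality if $r=-\infty$. Since $A$ is arbitrary, the remaining claims hold almost everywhere for $r=-\infty$ and all rational $r$, and then for all $r$ by continuity.
\end{proof}

\subsection{Displacement interpolations}

Discard the null set of $x$ for which Lemma \ref{balance} fails. For $0<z<m(x)$, let $q_i(x,z)\in I_x$ be the least $t$ with $m_{x,i}((-\infty,t])=z$, and set
$$q_\lambda:=(1-\lambda)q_0+\lambda q_1.$$
These functions are Borel and increasing in $z$, and $q_0\le q_1$ by Lemma \ref{balance}. The map $q_i(x,\cdot)$ pushes Lebesgue measure on $(0,m(x))$ forward to $m_{x,i}$. In particular, for almost every $z$ the distribution function of $m_{x,i}$ is differentiable at $q_i(x,z)$, with derivative equal to the density. The chain rule then gives
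\begin{equation}\label{quantile}
f_i(\gamma_x(q_i))\,J_x(q_i)\,q_i'=1\qquad\text{for almost every }z,\quad i=0,1,
\end{equation}
where $q_i':=\partial_zq_i$.

\medskip
Consider the disjoint union of $\{(x,z)\mid x\in\cS,\ 0<z<m(x)\}$, with the measure $dz\,d\nu(x)$, and $M\setminus\cS$, with the measure $\mu_0$. By \eqref{needle} this is a probability space; write $\EE$ for expectation. Define a duration $\ell$, a position $Y_\lambda$ and a Jacobian $D_\lambda$ by
$$\begin{array}{llll}
\ell:=q_1-q_0,\quad&Y_\lambda:=\gamma_x(q_\lambda),\quad&D_\lambda:=J_x(q_\lambda)\,q_\lambda'\quad&\text{on the first part},\\[4pt]
\ell:=0,&Y_\lambda:=x,&D_\lambda:=1/f_0(x)&\text{on the second part}.
\end{array}$$
Let $\Pi$ be the law of $(\dot\gamma_x(q_0),\ell)$, where on the second part only the point $x$ is recorded. Then $\mu_\lambda:=(\Exp_\lambda)_*\Pi$ is the law of $Y_\lambda$. By \eqref{needle} and Lemma \ref{balance}, the laws of $Y_0$ and $Y_1$ are the given measures. The rays are calibrated and $q_0\le q_1$, so $(Y_\lambda,Y_{\lambda'})$ lies in the contact set for $\lambda\le\lambda'$. Hence $\mu_\lambda$ is a displacement interpolation.

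\medskip
By \eqref{quantile} and Lemma \ref{balance}, almost surely $0<D_\lambda<\infty$ and
\begin{equation}\label{D01}
D_0=1/f_0(Y_0),\qquad D_1=1/f_1(Y_1).
\end{equation}
An increasing function $q$ satisfies $\int_{z_0}^{z_1}q'\le q(z_1)-q(z_0)$, so it pushes $q'\,dz$ forward to a measure bounded by Lebesgue measure. Applying this to $q_\lambda(x,\cdot)$ and using \eqref{needle}, we get
\begin{equation}\label{sub}
\EE\big[h(Y_\lambda)\,D_\lambda\big]\le\int_Mh\,d\mu\qquad\text{for every Borel function }h\ge0.
\end{equation}

\begin{lemma}\label{entropy}
The measure $\mu_\lambda$ is absolutely continuous, and $\rS_N[\mu_\lambda|\mu]\le-\EE D_\lambda^{1/N}$ for $N<\infty$. If $-\log D_\lambda$ has an integrable positive part, then $\rS_\infty[\mu_\lambda|\mu]$ is defined and is at most $-\EE\log D_\lambda$.
\end{lemma}
\begin{proof}
Since $D_\lambda>0$, inequality \eqref{sub} shows that $\mu_\lambda=f\mu$ for some $f$. Write $Y=Y_\lambda$, $D=D_\lambda$ and $s:=\int f^{1-1/N}d\mu=\EE f(Y)^{-1/N}$. H\"older's inequality and \eqref{sub} give
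$$\EE D^{1/N}\le\Big(\EE\big[f(Y)^{1-1/N}D\big]\Big)^{1/N}\Big(\EE f(Y)^{-1/N}\Big)^{1-1/N}\le s.$$
For $N=\infty$, take expectations in $\log f(Y)\le-\log D+f(Y)D-1$, noting that $\EE[f(Y)D]\le1$ by \eqref{sub}.
\end{proof}

\subsection{Displacement convexity of entropy}

\begin{proof}[Proof of (ii)$\implies$(iii)]
By Lemma \ref{entropy} and \eqref{D01}, it suffices to show that almost surely
\begin{align}
D_\lambda^{1/N}&\ge\tau_{1-\lambda}(\ell)\,D_0^{1/N}+\tau_\lambda(\ell)\,D_1^{1/N}&&\text{if }N<\infty,\label{ptN}\\
\log D_\lambda&\ge(1-\lambda)\log D_0+\lambda\log D_1+\tfrac K2\lambda(1-\lambda)\ell^2&&\text{if }N=\infty.\label{ptinf}
\end{align}
On $M\setminus\cS$ these are equalities, so we consider the first part of the probability space.

\medskip
If $N<\infty$, then \eqref{cd} says that $\eta:=J_x^{1/(N-1)}$ satisfies $\eta''+\frac K{N-1}\eta\le0$. Since $\eta>0$ on $[q_0,q_1]$, Sturm comparison \cite[Theorem 14.28]{Vil} gives $K\ell^2<(N-1)\pi^2$ and
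$$\eta(q_\lambda)\ge\sigma_{1-\lambda}(\ell)\,\eta(q_0)+\sigma_\lambda(\ell)\,\eta(q_1).$$
Now $D_\lambda^{1/N}=\big((1-\lambda)q_0'+\lambda q_1'\big)^{1/N}\eta(q_\lambda)^{1-1/N}$, so \eqref{ptN} follows from H\"older's inequality for two-term sums. If $N=\infty$, then \eqref{ptinf} follows from $(\log J_x)''\le-K$ and $\log q_\lambda'\ge(1-\lambda)\log q_0'+\lambda\log q_1'$.
\end{proof}

The converse in \cite[Section 5.5]{A} appeals to the uniqueness of the interpolation between two test measures. This is not available, since all couplings of two measures on disjoint intervals of a ray have the same cost. We use only the support of the midpoint measure.

\begin{proof}[Proof of (iii)$\implies$(ii)]
Let $u$ now be a smooth local solution near a point $o$. Choose coordinates $(y,t)\in\RR^{n-1}\times\RR$ on a box $W$ centered at $o$, in which $\nabla u=\partial_t$. Write $d\mu=\rho(y,t)\,dy\,dt$ and $J(t):=\rho(0,t)$. Since $\bL u=\partial_t\log\rho$, we must prove \eqref{cd} at $t=0$.

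\medskip
By Lemma \ref{short}, minimizing extremals with endpoints in a smaller box $U$ stay in $W$. There $L(v)\ge du(v)$, with equality only for $v=\partial_t$. So for distinct $x_0,x_1\in U$ we have $\cc(x_0,x_1)\ge u(x_1)-u(x_0)$. Equality holds exactly when $x_1$ lies vertically above $x_0$, and then the vertical segment is the only minimizing extremal from $x_0$ to $x_1$.

\medskip
Fix a small $\delta>0$ and numbers $a_0,a_1>0$. Let $B_\eps\subseteq\RR^{n-1}$ be the ball of radius $\eps$ about $0$, and for small $\eps$ let $\mu_0,\mu_1$ be the normalized Lebesgue measures on
$$A_0:=B_\eps\times[-\delta,-\delta+\eps a_0],\qquad A_1:=B_\eps\times[\delta,\delta+\eps a_1].$$
They can be coupled along vertical segments, at cost $\int u\,d\mu_1-\int u\,d\mu_0$. Hence \emph{every} displacement interpolation between them runs along vertical segments. It follows that $\ell=2\delta+O(\eps)$, and that $\mu_{1/2}$ is concentrated on $A:=B_\eps\times[0,\eps(a_0+a_1)/2]$. By Jensen's inequality,
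$$\rS_N[\mu_{1/2}|\mu]\ge-\mu(A)^{1/N},\qquad\rS_\infty[\mu_{1/2}|\mu]\ge-\log\mu(A).$$
With $V:=\eps|B_\eps|$, we have, as $\eps\to0$ and uniformly on $A_0$ and $A_1$ respectively,
$$1/f_0\sim Va_0J(-\delta),\qquad1/f_1\sim Va_1J(\delta),\qquad\text{and}\qquad\mu(A)\sim V\,\tfrac{a_0+a_1}2\,J(0).$$
Substitute these into (iii) with $\lambda=1/2$, cancel $V$, and let $\eps\to0$. If $N=\infty$, the choice $a_0=a_1=1$ gives
$$\log J(-\delta)+\log J(\delta)-2\log J(0)\le-K\delta^2.$$
If $N<\infty$, put $\eta:=J^{1/(N-1)}$ and choose $a_0=\eta(-\delta)$, $a_1=\eta(\delta)$. We get $\big(\frac{a_0+a_1}2J(0)\big)^{1/N}\ge\tau_{1/2}(2\delta)(a_0+a_1)$, that is,
$$\eta(-\delta)+\eta(\delta)\le\frac{\eta(0)}{\sigma_{1/2}(2\delta)}=\Big(2-\frac{K\delta^2}{N-1}+O(\delta^4)\Big)\eta(0).$$
In either case, letting $\delta\to0$ yields \eqref{cd} at $t=0$. Together with Proposition \ref{bochner}, this completes the proof of Theorem \ref{main}.
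\end{proof}

\end{document}
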